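\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title[Block patterns in Walsh tables]{Prescribed block patterns in Walsh tables on the unit circle and on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equal entries in the Walsh table of best real rational approximations form square blocks. We study which arrangements of blocks occur.

On the unit circle we realize every tiling of a rectangle by squares that can be taken apart by successive straight cuts, and every packing of equal squares. On an interval we realize such arrangements when the squares are spaced four rows or columns apart. In both cases we also realize every finite family of squares whose eightfold enlargements are disjoint. The blocks appear at their given positions for a suitable weight, and after a horizontal translation for the ordinary uniform norm. One continuous function exhibits all these patterns, although some of them occur in no Pad\'e table.

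Whether every tiling of the quadrant occurs remains open.
\end{abstract}
\maketitle

\section{Introduction}

The Pad\'e table of a power series and the Walsh table of a continuous function both split into square blocks of equal entries. Trefethen~\cite{Tre84} traced the two facts to a common equioscillation principle. That principle determines the shape of a single block, but leaves open how the blocks may fit together. The resulting problem is to decide which tilings by squares are block structures.

This paper gives a method for constructing Walsh tables with a prescribed two-dimensional arrangement of blocks. It is most efficient on the unit circle, where the prescribed squares may fill a whole rectangle. We recall the table on an interval in Section~\ref{ss:interval} and its counterpart on the circle in Section~\ref{ss:circle}. The results and their limitations are described in Section~\ref{ss:main}.

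\subsection{Rational approximation on an interval and the Walsh table}\label{ss:interval}
\hfill\\

Let $\cP_m$ be the space of real polynomials of degree at most $m\in\N=\{0,1,2,\ldots\}$. A function $r$ has \emph{type} $(m,n)$ if $r=p/q$ with $p\in\cP_m$, $q\in\cP_n$ and $q>0$ on $[-1,1]$. The type is \emph{exact} if $p$ and $q$ are coprime and have degrees $m$ and $n$.

Let $f$ be real and continuous, and let $w$ be a \emph{weight}, that is, a strictly positive continuous function. There is a unique function $r_{m,n}$ of type $(m,n)$ that minimizes $\|w(f-r)\|_\infty$, see~\cite{Cheney}. The array $(r_{m,n})$ is the \emph{Walsh table} of $f$ with weight $w$. When no weight is mentioned, $w=1$. We call $m$ the column and $n$ the row.

The \emph{square} with corner $(m,n)$ and side $s\ge1$ is
\[
[m,n;s]=\{(i,j)\in\N^2:\ m\le i<m+s,\ \ n\le j<n+s\}.
\]
A \emph{block} is the set of all positions occupied by one entry of the table. If $f$ is not rational, then every nonzero entry occupies a square, while the zero function may occupy several complete columns, see~\cite{Tre84} and~\cite[Ch.~24]{ATAP}.

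The classical sources of blocks are symmetry and lacunarity. Even and odd functions give grids of squares of side two, and composition with a Chebyshev polynomial dilates a table. Lacunary Chebyshev series give large blocks along the first row. These underlie the results of Boehm~\cite{Boehm} and Starovoitov~\cite{Star} on best rational approximants that are polynomials.

\subsection{Rational approximation on the unit circle}\label{ss:circle}
\hfill\\

On the circle $\{e^{ix}\}$, let $\cP_m$ be the space of real trigonometric polynomials of degree at most $m$, that is, of Laurent polynomials in $\operatorname{span}\{z^k\}_{k=-m}^m$ that are real on the circle. Coprime now means that there is no common zero in $\mathbb C\setminus\{0\}$. All the definitions above carry over, see~\cite{Cheney}.

The Szeg\H{o} substitution $x\mapsto\cos x$ identifies the table of $f$ on $[-1,1]$ with the table of the even function $f\circ\cos$ on the circle. Thus every pattern that occurs on the interval also occurs on the circle.

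\subsection{Summary of main results}\label{ss:main}
\hfill\\

A \emph{family} is a finite set of pairwise disjoint squares. We call a family \emph{sliceable} if one of the following holds.
\begin{itemize}
\item[(a)] All its squares of side greater than one have the same side.
\item[(b)] A horizontal or vertical grid line that cuts none of its squares divides it into two nonempty sliceable families.
\end{itemize}
Case (b) covers all guillotine tilings of rectangles, with arbitrary sides. Case (a) covers brick patterns, pinwheels and every other tiling by squares of side one and one further side.

Let $\cF^+$ be obtained from $\cF$ by keeping the corners and replacing each side $s$ by $s+4$. We call $\cF$ \emph{sparse} if its squares remain disjoint when, with the same corners, each side $s$ is replaced by $8s$.

\begin{thm}\label{thm:circle}
Let $\cF$ be a sliceable or sparse family. The following hold on the unit circle.
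\begin{itemize}
\item[(i)] There are a continuous function $f$ and a weight $w$ such that every square of $\cF$ is a block of the Walsh table of $f$ with weight $w$.
\item[(ii)] For every sufficiently large $k$ there is a continuous function whose unweighted Walsh table vanishes precisely in the columns $m<k$ and has the block $[m+k,n;s]$ for every $[m,n;s]\in\cF$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:interval}
Suppose that $\cF^+$ is a sliceable family, or that $\cF$ is sparse. Then statements {\rm(i)} and {\rm(ii)} hold on $[-1,1]$, with $k$ even in {\rm(ii)}.
\end{thm}

We call $\cF$ \emph{admissible} if it satisfies the hypothesis of Theorem~\ref{thm:circle} or of Theorem~\ref{thm:interval}, according to the setting.

\begin{thm}\label{thm:universal}
In either setting there is a continuous function whose unweighted Walsh table contains, among its blocks, a horizontal translate of every admissible family. Such functions are dense in the uniform norm.
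\end{thm}

A block of side $s$ imposes $s-1$ conditions, so an $N\times N$ portion of one of these patterns can involve on the order of $N^2$ conditions. The entries in that portion, after the translation is discounted, have only $O(N)$ coefficients each. For the Pad\'e table a count of this kind is a true obstruction, as we show in Section~\ref{s:pade}. The theorems say that for the Walsh table it is not. To our knowledge, no earlier construction prescribes the positions of blocks freely in both directions of the table.

The proof builds the approximants first and the function $f$ last. Section~\ref{s:alt} reduces the problem to finitely many strict inequalities. Section~\ref{s:sched} encodes a family by a sequence of events, and Section~\ref{s:build} turns each event into a cluster of zeros or poles. The main theorems are proved in Sections~\ref{s:weight}--\ref{s:univ}.

These results do not settle the tiling problem in full. They prescribe finite patterns, not a whole infinite tiling, and they need either a weight or a translation. They do not cover general tight pinwheels of unequal squares or, on the interval, squares that touch. We do not know whether any of these restrictions is necessary.

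\section{Alternation and Blocks}\label{s:alt}

We treat the two settings together. All the special points below are taken in $(-1,1)$, which we also regard as an arc of the circle. Put
\[
\begin{array}{llll}
\text{interval:}&\varphi_t(x)=(x-t)^2,&\nu=2,&\alpha(m,n,s)=m+n+s+1,\\[2pt]
\text{circle:}&\varphi_t(x)=1-\cos(x-t),&\nu=1,&\alpha(m,n,s)=2(m+n+s).
\end{array}
\]
Then $\varphi_t\in\cP_\nu$ is nonnegative and its only zero is a double zero at $t$. For $c=m+n+s$ and $K\in\N$ we have
\begin{equation}\label{eq:alpha}
\alpha(m,n,s)=\dim\cP_{c-1}+1\le\dim\cP_c,\qquad \alpha(m+\nu K,n,s)=\alpha(m,n,s)+2K.
\end{equation}

An \emph{alternating set} is a finite set $Y\subset(-1,1)$ with signs $\sigma(y)=\pm1$ that alternate as $y$ increases. We say that a function \emph{equioscillates exactly on} $Y$ if its modulus attains its maximum on $Y$ and nowhere else, and its sign at each $y\in Y$ is $\sigma(y)$.

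The first proposition is the form of the classical alternation theorem~\cite{Cheney,Tre84} that we need.

\begin{prop}\label{prop:block}
Suppose that $w(f-r)$ equioscillates exactly on $Y$.
\begin{itemize}
\item[(i)] If $r\ne0$ has exact type $(m,n)$ and $|Y|=\alpha(m,n,s)$ with $s\ge1$, then $r_{i,j}=r$ if and only if $(i,j)\in[m,n;s]$.
\item[(ii)] If $r=0$ and $|Y|=\alpha(k,0,0)$ with $k\ge1$, then $r_{i,j}=0$ if and only if $i<k$.
\end{itemize}
\end{prop}
\begin{proof}
Write $r=p/q$ in lowest terms and put $c=m+n+s$. Let $(i,j)\in[m,n;s]$, and let $\tilde p/\tilde q$ of type $(i,j)$ have error no larger than that of $r$. Then $u=\tilde pq-p\tilde q\in\cP_{c-1}$ satisfies $\sigma u\ge0$ on $Y$. Since $\cP_{c-1}$ is a Chebyshev space on $[-1,1]$ of dimension $|Y|-1$, this forces $u=0$. Hence $r_{i,j}=r$.

If $i<m$ or $j<n$, then $r$ does not have type $(i,j)$. In the remaining cases $(i,j)\ge(m+s,n)$ or $(i,j)\ge(m,n+s)$. By coprimality and a dimension count,
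\[
q\cP_{m+s}+p\cP_n=q\cP_m+p\cP_{n+s}=\cP_c .
\]
By~\eqref{eq:alpha} we can therefore find $a\in\cP_i$ and $b\in\cP_j$ with $aq+bp=\sigma$ on $Y$. For small $\varepsilon>0$, the function $(p+\varepsilon a)/(q-\varepsilon b)$ has smaller error than $r$. This proves (i).

The same arguments with $p=0$, $q=1$ and $c=k$ prove (ii).
\end{proof}

The next step produces $f$ from an upper and a lower envelope. This is in the spirit of the work on Rivlin's problem of prescribing best polynomial approximants, see~\cite{DMS}.

\begin{prop}\label{prop:bands}
Let $r_j$ be finitely many continuous functions, let $\mu_j$ be real numbers, and let $Y_j$ be pairwise disjoint nonempty alternating sets in an open interval $J\subset(-1,1)$. Assume that
\begin{equation}\label{eq:margin}
\sigma(y)\,w(y)\,\big(r_l(y)-r_j(y)\big)>\mu_j-\mu_l\qquad\text{for all } y\in Y_j,\ l\ne j .
\end{equation}
Let $g$ be continuous, and let $E$ be such that $|w(g-r_j)|<E+\mu_j$ everywhere, for all $j$. Then there is a continuous $f$, equal to $g$ outside $J$, such that for every $j$ the function $w(f-r_j)$ has norm $E+\mu_j$ and equioscillates exactly on $Y_j$.
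\end{prop}
\begin{proof}
Put
\[
U=\min_j\Big(r_j+\frac{E+\mu_j}{w}\Big),\qquad L=\max_j\Big(r_j-\frac{E+\mu_j}{w}\Big),
\]
so that $L<g<U$. Let $y\in Y_j$. By~\eqref{eq:margin}, if $\sigma(y)=1$ then $j$ is the only index attaining the minimum in $U(y)$. If $\sigma(y)=-1$ then $j$ is the only index attaining the maximum in $L(y)$.

Choose a continuous $\chi$ supported in $J$, with $\chi=\sigma$ on $\bigcup Y_j$ and $|\chi|<1$ elsewhere. Then
\[
f=g+\max(\chi,0)\,(U-g)-\max(-\chi,0)\,(g-L)
\]
has the required properties.
\end{proof}

\begin{rem}\label{rem:exact}
Coprime pairs of full degrees are dense in $\cP_m\times\cP_n$, and~\eqref{eq:margin} is a finite system of strict inequalities. So if $r_j$ has type $(m,n)$, then after an arbitrarily small perturbation we may assume that this type is exact and that~\eqref{eq:margin} still holds.
\end{rem}

\section{Schedules for Families of Squares}\label{s:sched}

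Let $\cF$ be a family of $N$ squares lying in the first $W$ columns and the first $H$ rows. Suppose that the squares are numbered $B_j=[m_j,n_j;s_j]$, $j=1,\ldots,N$, and that a permutation $(\kappa_1,\ldots,\kappa_N)$ of $(1,\ldots,N)$ is given. For $l>j$, we say that $l$ is \emph{east} of $j$ if $\kappa_l>\kappa_j$, and \emph{north} of $j$ if $\kappa_l<\kappa_j$. Such a pair of orders is known in the theory of rectangle packing as a sequence pair~\cite{MFNK}.

A \emph{schedule} for $\cF$ consists of a numbering, a permutation, and an ordered list of $W$ \emph{vertical} and $H$ \emph{horizontal events}. Each event $e$ comes with two disjoint sets of indices: the set $A(e)$ of its \emph{carriers} and the set $\Gamma(e)$ of the indices that it \emph{crosses}. We require the following.
\begin{itemize}
\item[(S1)] Let $j\in A(e)\cup\Gamma(e)$. If $e$ is vertical, then every index east of $j$ lies in $A(e)$. If $e$ is horizontal, then every index north of $j$ lies in $A(e)$.
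\item[(S2)] The index $j$ carries exactly $m_j$ vertical and $n_j$ horizontal events.
\end{itemize}
Let $a_j$ be the greatest length of a subsequence of the list whose events all cross $j$ and are vertical and horizontal in turn.

\begin{prop}\label{prop:sched}
\noindent\hfill
\begin{itemize}
\item[(i)] A sliceable family has a schedule with $a_j\ge2s_j$ for all $j$.
\item[(ii)] Every family has a schedule in which each $a_j$ is at least the largest power of two not exceeding $s_j$.
\end{itemize}
\end{prop}
\begin{proof}
We begin with a construction that works for any family. Number the squares so that $m_j+n_j+s_j$ is nondecreasing. Choose $\kappa$ so that $\kappa_j<\kappa_l$ implies $m_j-n_j\le m_l-n_l$.

Let $l>j$, and let $(\xi,\eta)$ be the vector from the centre of $B_j$ to the centre of $B_l$. Then $\xi+\eta\ge0$, and disjointness gives $\max(|\xi|,|\eta|)\ge(s_j+s_l)/2$. If $l$ is east of $j$, then also $\xi-\eta\ge0$. Hence $\xi\ge|\eta|$, and so $m_l\ge m_j+s_j$. In the same way, $n_l\ge n_j+s_j$ if $l$ is north of $j$.

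To each column $i$, $0\le i<W$, attach the vertical event with
\[
A=\{j:\ m_j>i\},\qquad \Gamma=\{j:\ m_j\le i<m_j+s_j\}.
\]
Attach horizontal events to the rows analogously. By the previous paragraph, (S1) and (S2) hold however these events are ordered.

For (ii), give column $i$ and row $i$ the van der Corput label $\sum_h d_h2^{-h-1}$, where $i=\sum_h d_h2^h$ in binary. List the events by nondecreasing label. Among $2^h$ consecutive integers, exactly one has its label in each interval $[b2^{-h},(b+1)2^{-h})$, $0\le b<2^h$. So if $2^h\le s_j$, then each of these intervals contains the label of a vertical event and of a horizontal event crossing $j$. Choosing one event from each interval gives $a_j\ge2^h$.

For (i) we use induction on $N$. In case (a) of the definition, let $s$ be the largest side. List the columns congruent to $0$ modulo $s$, then the rows congruent to $0$, then the columns congruent to $1$, then the rows congruent to $1$, and so on. A square of side $s$ is crossed by exactly one event from each of these $2s$ groups. A square of side one is crossed by one event of each kind. Thus $a_j=2s_j$.

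In case (b), suppose that a vertical line divides $\cF$ into a family $\cF_1$ in the first $W_1$ columns and a family $\cF_2$ in the remaining $W-W_1$ columns. Take a schedule for $\cF_1$ and a schedule for $\cF_2$ translated to the left by $W_1$. Each has $H$ horizontal events. Combine them as follows.
\begin{itemize}
\item Place $\cF_1$ before $\cF_2$ both in the numbering and in $\kappa$, keeping the two orders within each part.
\item For $h=1,\ldots,H$, merge the $h$-th horizontal events of the two lists into one event, by taking the unions of their sets $A$ and of their sets $\Gamma$.
\item Insert the vertical events so that the orders of both lists are respected.
\item Add all of $\cF_2$ to the carriers of every vertical event of $\cF_1$.
\end{itemize}
Every square of $\cF_2$ is now east of every square of $\cF_1$, and no new north relation has appeared. Hence (S1) holds. Each square of $\cF_2$ has gained $W_1$ vertical events, which gives (S2). The numbers $a_j$ are unchanged.

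For a horizontal line, interchange the roles of the two kinds of events. The lower family is then placed first in the numbering and last in $\kappa$.
\end{proof}

\section{Rational Functions Built from a Schedule}\label{s:build}

We now construct functions $\rho_1,\ldots,\rho_N$ and alternating sets $X_1,\ldots,X_N$ such that
\begin{equation}\label{eq:dom}
\sigma(x)\big(\rho_l(x)-\rho_j(x)\big)>0\qquad\text{for all } x\in X_j,\ l>j .
\end{equation}
In other words, $\rho_j$ lies alternately below and above all the later functions. Nothing is asked of the earlier functions at this stage.

\begin{thm}\label{thm:build}
Let a schedule for $\cF$ and an open interval $J\subset(-1,1)$ be given. There are nonzero functions $\rho_j\ge0$ of type $(\nu m_j,\nu n_j)$ and pairwise disjoint alternating sets $X_j\subset J$ that satisfy~\eqref{eq:dom}, with
\[
|X_j|=2m_j+2n_j+a_j .
\]
\end{thm}
\begin{proof}
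Choose distinct points $t_e\in J$ that increase along the list of events. For an event $e$, put $\kappa_j^e=\kappa_j$ if $e$ is vertical and $\kappa_j^e=-\kappa_j$ if $e$ is horizontal. For $j\in A(e)\cup\Gamma(e)$ let
\[
\lambda_j^e=\min\{\kappa_i^e:\ i\le j,\ i\in A(e)\cup\Gamma(e)\}.
\]
Let $\tau>0$ be small. For $j\in A(e)$ define
\[
z_{j,e}=t_e\pm\tau^{\gamma_{j,e}},\qquad \gamma_{j,e}=j+(N+1)(\kappa_j^e-\lambda_j^e)\ge1 .
\]
The signs will be chosen later and play no role in the estimates. Since $\gamma_{j,e}\equiv j$ modulo $N+1$, all the points $t_e$ and $z_{j,e}$ are distinct and lie in $J$ when $\tau$ is small. For $\eta\ge0$ put
\begin{equation}\label{eq:rho}
\rho_j=\tau^{-2(N+1)\kappa_j}\,
\frac{\prod_{e\ \mathrm{vertical},\ j\in A(e)}\varphi_{z_{j,e}}}
{\prod_{e\ \mathrm{horizontal},\ j\in A(e)}\big(\varphi_{z_{j,e}}+\eta\big)} .
\end{equation}
By (S2), this has type $(\nu m_j,\nu n_j)$ when $\eta>0$.

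First take $\eta=0$ and fix an event $e$. Let $u_j=\rho_j(t_e)$ if $e$ is vertical, and $u_j=1/\rho_j(t_e)$ if $e$ is horizontal. As $\tau\to0$, the factors in~\eqref{eq:rho} that belong to other events have positive limits at $t_e$. Hence $u_j$ is comparable to $\tau^{2\beta_j}$, where
\[
\beta_j=\begin{cases}j-(N+1)\lambda_j^e,& j\in A(e),\\ -(N+1)\kappa_j^e,& j\notin A(e).\end{cases}
\]
We claim that
\begin{equation}\label{eq:beta}
\beta_l>\beta_j\qquad\text{whenever } j\in A(e)\cup\Gamma(e)\text{ and } l>j .
\end{equation}
For such $j$, in both cases of the definition, $\beta_j\le j-(N+1)\lambda_j^e$. If $l\in A(e)$, then $\lambda_l^e\le\lambda_j^e$, and so
\[
\beta_l\ge l-(N+1)\lambda_j^e>\beta_j .
\]
If $l\notin A(e)$, then (S1) gives $\kappa_l^e<\kappa_i^e$ for every $i\le j$ in $A(e)\cup\Gamma(e)$. Thus $\kappa_l^e\le\lambda_j^e-1$, and
\[
\beta_l\ge N+1-(N+1)\lambda_j^e>\beta_j .
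\]
This proves~\eqref{eq:beta}.

Fix $\tau$ so small that $u_j>u_l$ for all the pairs in~\eqref{eq:beta}, for all events and for all choices of signs. Then fix a small $\eta>0$ for which these inequalities persist and for which, at each $z_{j,e}$ with $e$ horizontal, $\rho_j$ exceeds all the other functions. The second requirement can be met because, as $\eta\to0$, only $\rho_j$ tends to infinity at that point. At a point $z_{j,e}$ with $e$ vertical, $\rho_j$ vanishes and all the other functions are positive.

Consequently the inequalities $\sigma(x)(\rho_l-\rho_j)(x)>0$, $l>j$, hold at the following points with the following signs:
\[
\begin{array}{c|cc}
&x=t_e,\ \ j\in A(e)\cup\Gamma(e)&x=z_{j,e},\ \ j\in A(e)\\\hline
e\ \text{vertical}&\sigma=-1&\sigma=+1\\
e\ \text{horizontal}&\sigma=+1&\sigma=-1
\end{array}
\]

To form $X_j$, take the points $t_e$ of a subsequence of $a_j$ events that cross $j$ and alternate in kind. Their signs alternate. For each of the $m_j+n_j$ events carried by $j$, add the two points $t_e$ and $z_{j,e}$. These are adjacent in $X_j$ and have opposite signs. We select their order by the sign in the definition of $z_{j,e}$, so that the whole of $X_j$ alternates.

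Finally, the inequalities are strict, so we may move the points slightly to make the sets $X_j$ pairwise disjoint.
\end{proof}

\begin{cor}\label{cor:build}
Let $\cF$ be admissible and let $J\subset(-1,1)$ be an open interval. For a suitable numbering of $\cF$, there are nonzero $\rho_j\ge0$ of type $(m_j,n_j)$ and pairwise disjoint alternating sets $X_j\subset J$ that satisfy~\eqref{eq:dom}, with $|X_j|=\alpha(m_j,n_j,s_j)$.
\end{cor}
\begin{proof}
It suffices to obtain $|X_j|\ge\alpha(m_j,n_j,s_j)$, since surplus points can be removed from the right end of $X_j$.

On the circle we need $a_j\ge2s_j$. For sliceable $\cF$ this is Proposition~\ref{prop:sched}(i). For sparse $\cF$, apply Proposition~\ref{prop:sched}(ii) to the squares $[m_j,n_j;8s_j]$. In both cases Theorem~\ref{thm:build} completes the proof.

On the interval we use the halving map
\[
[m,n;S]\mapsto\big[\lfloor m/2\rfloor,\lfloor n/2\rfloor;\lfloor S/2\rfloor\big],\qquad S\ge2 .
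\]
If $m+S\le\ell\le m'$, then $\lfloor m/2\rfloor+\lfloor S/2\rfloor\le\lfloor\ell/2\rfloor\le\lfloor m'/2\rfloor$, and likewise for rows. So this map preserves disjointness, separation by grid lines, and equality of sides.

If $\cF^+$ is sliceable, then so is its image, and Proposition~\ref{prop:sched}(i) gives
\[
a_j\ge2\lfloor(s_j+4)/2\rfloor\ge s_j+3 .
\]
If $\cF$ is sparse, halve the squares $[m_j,n_j;8s_j]$. Proposition~\ref{prop:sched}(ii) then gives $a_j\ge2s_j+2\ge s_j+3$.

In both cases Theorem~\ref{thm:build} yields functions of type $(2\lfloor m_j/2\rfloor,2\lfloor n_j/2\rfloor)$, hence of type $(m_j,n_j)$, with
\[
|X_j|\ge(m_j-1)+(n_j-1)+s_j+3=\alpha(m_j,n_j,s_j).\qedhere
\]
\end{proof}

\section{Realization with a Weight}\label{s:weight}

Condition~\eqref{eq:margin} involves all pairs of indices, while~\eqref{eq:dom} involves only $l>j$. A weight accounts for the remaining pairs.

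\begin{proof}[Proof of part {\rm(i)} of Theorems~\ref{thm:circle} and~\ref{thm:interval}]
Take $\rho_j$ and $X_j$ from Corollary~\ref{cor:build}. Let $D>0$ be a lower bound for the left-hand sides of~\eqref{eq:dom}, and let $M$ be an upper bound for all $\|\rho_l-\rho_j\|_\infty$. For small $\varepsilon>0$, put $\mu_j=\varepsilon^{2j}$ and choose a weight with $w=\varepsilon^{2j-1}$ on $X_j$ for each $j$. At a point of $X_j$ we then have
\begin{alignat*}{2}
\sigma w(\rho_l-\rho_j)&\ge D\varepsilon^{2j-1}>\mu_j-\mu_l,\qquad&& l>j,\\
\sigma w(\rho_l-\rho_j)&\ge-M\varepsilon^{2j-1}>\varepsilon^{2j}-\varepsilon^{2j-2}\ge\mu_j-\mu_l,\qquad&& l<j .
\end{alignat*}
So~\eqref{eq:margin} holds with $r_j=\rho_j$ and $Y_j=X_j$. By Remark~\ref{rem:exact} we may assume that the types are exact.

Apply Proposition~\ref{prop:bands} with $g=0$ and $E$ large. By Proposition~\ref{prop:block}(i), the block of $r_j$ in the table of the resulting function is $[m_j,n_j;s_j]$.
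\end{proof}

\section{Removing the Weight}\label{s:unweighted}

We now replace the weight by a common factor with double zeros. Each double zero is then split, at a different scale for each index. This supplies the extra alternation points that the higher numerator degree requires.

\begin{prop}\label{prop:nodes}
Let $\rho_0=0$, and let $\rho_j=p_j/q_j$ have type $(m_j,n_j)$ for $1\le j\le N$. Let $X_0,\ldots,X_N$ be alternating sets in an open interval $J\subset(-1,1)$, possibly empty, that satisfy~\eqref{eq:dom}. Let $K\ge\max\big(1,|\bigcup X_j|\big)$.

Then there are functions $r_0=0$ and $r_j$ of type $(m_j+\nu K,n_j)$, numbers $\mu_j>0$, and pairwise disjoint alternating sets $Y_j\subset J$ with $|Y_j|=|X_j|+2K$, such that~\eqref{eq:margin} holds with $w=1$.
\end{prop}
\begin{proof}
Choose a set $T\subset J$ of $K$ points that contains every $X_j$, and put $\Omega=\prod_{t\in T}\varphi_t\in\cP_{\nu K}$. Start with $r_l=\Omega\rho_l$ and $\mu_l=0$ for all $l$. We carry out steps $j=0,\ldots,N$. Step $j$ defines $Y_j$ and $\mu_j$, and changes only the functions $r_l$ with $l>j$. Before step $j$, the following will hold.
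\begin{itemize}
\item[(a)] All the $r_l$ vanish on $T$, and $r_j,\ldots,r_N$ have the same first derivative at each point of $T$.
\item[(b)] $\sigma(t)(r_l-r_i)''(t)>0$ for $j\le i<l$ and $t\in X_i$.
\item[(c)] For $i<j$, we have $\mu_i>0$, the sets $Y_i$ are disjoint from each other and from $T$, and~\eqref{eq:margin} holds on $Y_i$ for all $l\ne i$.
\end{itemize}
For $j=0$ this is true, because $\Omega=\Omega'=0$ and $\Omega''>0$ on $T$.

We describe step $j$. Since $X_j$ alternates, there is a function $b\colon T\to\{\pm1\}$ that agrees with $\sigma$ on $X_j$ and changes sign precisely after each point of $X_j$. By Hermite interpolation, for every $l>j$ there is $v_l\in\cP_{\nu K}$ with
\[
v_l(t)=0,\qquad v_l'(t)=-b(t)q_l(t),\qquad t\in T .
\]
Replace $r_l$ by $r_l+\delta v_l/q_l$, where $\delta>0$ is small. The denominator remains $q_l$, and the numerator remains in $\cP_{m_l+\nu K}$. By (a), for $t\in T$ and $l>j$ the new functions satisfy
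\begin{equation}\label{eq:local}
b(t)(r_l-r_j)(t+u)=-\delta u+c_{l,t}u^2+O\big(\delta u^2+|u|^3\big).
\end{equation}
Here $c_{l,t}$ does not depend on $\delta$. By (b), it is positive when $t\in X_j$. Fix $M>0$ with $Mc_{l,t}>1$ for all $t\in X_j$ and $l>j$.

Put $\mu_j=\delta^3/2$. Let $Y_j$ consist of the following points:
\begin{itemize}
\item for every $t\in T$, the point $t-\delta^2$ with sign $b(t)$ and the point $t+\delta^2$ with sign $-b(t)$;
\item for every $t\in X_j$, the further point $t+M\delta$ with sign $b(t)$.
\end{itemize}
By the choice of $b$, this is an alternating set of $|X_j|+2K$ points. For small $\delta$ it lies in $J$ and avoids the earlier sets $Y_i$.

We check~\eqref{eq:margin} on $Y_j$. Let $l>j$. By~\eqref{eq:local}, the function $\sigma(r_l-r_j)$ equals $\delta^3+O(\delta^4)$ at the points $t\pm\delta^2$. At the points $t+M\delta$ it equals $M(Mc_{l,t}-1)\delta^2+O(\delta^3)$. For small $\delta$, both values exceed $\mu_j-\mu_l=\delta^3/2$.

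Let $l<j$. Then $r_l-r_j=O(\delta)$ on $Y_j$, because both functions vanish on $T$. On the other hand, $\mu_j-\mu_l$ tends to $-\mu_l<0$ as $\delta\to0$. So~\eqref{eq:margin} holds in this case too.

The strict inequalities in (b) and (c) survive for small $\delta$. Property (a) holds with $j+1$ in place of $j$, since the derivatives of all the $r_l$ with $l>j$ were changed by the same amount at each point of $T$. This completes the step. After step $N$, property (c) is the assertion.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)} of Theorems~\ref{thm:circle} and~\ref{thm:interval}]
Take $\rho_j$ and $X_j$ from Corollary~\ref{cor:build}. On the circle let $X_0$ be empty. On the interval let $X_0$ be a single point of $J$ at which all of $\rho_1,\ldots,\rho_N$ are positive, with sign $+1$. Then~\eqref{eq:dom} also holds for $j=0$.

Apply Proposition~\ref{prop:nodes} with any sufficiently large $K$, and put $k=\nu K$. By~\eqref{eq:alpha},
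\[
|Y_0|=\alpha(k,0,0),\qquad |Y_j|=\alpha(m_j+k,n_j,s_j),\quad 1\le j\le N .
\]
Use Remark~\ref{rem:exact} to make the types of $r_1,\ldots,r_N$ exact. Proposition~\ref{prop:bands}, with $w=1$, $g=0$ and $E$ large, gives the function $f$. Proposition~\ref{prop:block} identifies its blocks.
\end{proof}

\section{A Universal Function}\label{s:univ}

The construction can be confined to an arbitrarily short interval and scaled to an arbitrarily small size. This allows us to repeat it infinitely often.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $f_0$ be continuous and let $\varepsilon>0$. Enumerate the admissible families as $\cF_1,\cF_2,\ldots$. Choose open intervals $J_1,J_2,\ldots$ in $(-1,1)$ with pairwise disjoint closures.

We construct continuous functions $f_i$ such that $f_i=f_{i-1}$ outside $J_i$ and $\|f_i-f_{i-1}\|_\infty<2^{-i}\varepsilon$. At stage $i$ we also fix finitely many rational functions whose errors equioscillate exactly on subsets of $J_i$. These errors will keep their norms and their extremal sets at all later stages.

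Suppose that $f_{i-1}$ has been constructed. On $\overline{J_i}$, the errors of the rational functions fixed so far are strictly smaller in modulus than their norms. Hence there is $\delta\in(0,2^{-i}\varepsilon/3)$ such that a change of $f_{i-1}$ by at most $3\delta$ inside $J_i$ affects neither these norms nor the extremal sets. Choose $P\in\cP_d$, for some $d$, with $\|f_{i-1}-P\|_\infty<\delta/2$.

Carry out the construction of Section~\ref{s:unweighted} for $\cF_i$ inside $J_i$, with $k>d+\max_jn_j$. Multiply all the $r_j$ and $\mu_j$ by one small positive constant, so that $\|r_j\|_\infty<\delta/4$ and $\mu_j<\delta/4$. This preserves~\eqref{eq:margin}. The functions $P+r_j$, $j\ge1$, also satisfy~\eqref{eq:margin}. By the choice of $k$, they have the same exact types as the $r_j$.

Since $|f_{i-1}-P-r_j|<\delta$, we may apply Proposition~\ref{prop:bands} to these functions with $g=f_{i-1}$, $E=\delta$ and $J=J_i$. Call the result $f_i$. Then $\|f_i-f_{i-1}\|_\infty\le3\delta$, and stage $i$ is complete.

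The functions $f_i$ converge uniformly to a continuous $f$ with $\|f-f_0\|_\infty<\varepsilon$. At each point the sequence $f_i$ is eventually constant. Therefore every equioscillation property established along the way holds for $f$. By Proposition~\ref{prop:block}, the table of $f$ contains a horizontal translate of each $\cF_i$.
\end{proof}

\section{Comparison with the Pad\'e Table}\label{s:pade}

We end with a standard counting argument, which shows that the Pad\'e table does not have this flexibility.

\begin{prop}
There is a family $\cF$, with $\cF^+$ sliceable, such that no horizontal translate of $\cF$ consists of blocks of the Pad\'e table of a complex power series.
\end{prop}
\begin{proof}
For a series $\sum c_hx^h$, with $c_h=0$ for $h<0$, let $C(m,n)=\det(c_{m+i-j})_{i,j=1}^n$. If $[m,n;s]$ is a block of its Pad\'e table, then $C(m+1,n+1)=0$ if and only if $s\ge2$, see~\cite{Gragg}.

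Place squares at the corners $(6a,6b)$, $0\le a,b<N$, and choose each side to be $1$ or $2$. This gives $2^{N^2}$ families, and $\cF^+$ is sliceable for each of them. Suppose that the translate of such a family by $k$ columns consists of Pad\'e blocks. Then the family is determined by which of the determinants $C(k+6a+1,6b+1)$ vanish.

These are $N^2$ polynomials of degree at most $6N$ in the variables $c_{k+h}$, $-6N<h\le12N$, and as polynomials they do not depend on $k$. By~\cite{RBG}, a list of $M$ polynomials of degree at most $D$ in $V$ variables has at most $\binom{MD+V}{V}$ zero patterns. In our case this bound is $\exp(O(N\log N))$, which is less than $2^{N^2}$ for large $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Boehm}
B.~Boehm, \emph{Functions whose best rational Chebyshev approximations are polynomials}, Numer. Math. \textbf{6} (1964), 235--242.

\bibitem{Cheney}
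E.~W.~Cheney, \emph{Introduction to Approximation Theory}, McGraw-Hill, New York, 1966, Chapter~5.

\bibitem{DMS}
F.~Deutsch, P.~D.~Morris and I.~Singer, \emph{On a problem of T.~J.~Rivlin in approximation theory}, J. Approx. Theory \textbf{2} (1969), 342--352.

\bibitem{Gragg}
W.~B.~Gragg, \emph{The Pad\'e table and its relation to certain algorithms of numerical analysis}, SIAM Rev. \textbf{14} (1972), 1--62.

\bibitem{MFNK}
H.~Murata, K.~Fujiyoshi, S.~Nakatake and Y.~Kajitani, \emph{VLSI module placement based on rectangle-packing by the sequence-pair}, IEEE Trans. Comput.-Aided Des. Integr. Circuits Syst. \textbf{15} (1996), 1518--1524.

\bibitem{RBG}
L.~R\'onyai, L.~Babai and M.~K.~Ganapathy, \emph{On the number of zero-patterns of a sequence of polynomials}, J. Amer. Math. Soc. \textbf{14} (2001), 717--735.

\bibitem{Star}
A.~P.~Starovoitov, \emph{Coincidence of least uniform deviations of functions from polynomials and rational fractions}, Math. Notes \textbf{74} (2003).

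\bibitem{Tre84}
L.~N.~Trefethen, \emph{Square blocks and equioscillation in the Pad\'e, Walsh, and CF tables}, in: Rational Approximation and Interpolation, Lecture Notes in Math. \textbf{1105}, Springer, Berlin, 1984, 170--181.

\bibitem{ATAP}
L.~N.~Trefethen, \emph{Approximation Theory and Approximation Practice}, SIAM, Philadelphia, 2013.

\end{thebibliography}
\end{document}
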